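# A short proof of the clique bound for the least signless Laplacian eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Lima, Nikiforov and Oliveira proved that the least signless Laplacian eigenvalue of a $K_{r+1}$-free graph of order $n$ is less than $(1-\frac{3}{3r-1})n$. Their proof rests on the Andrásfai–Erdős–Sós theorem. We give a short, self-contained proof by two edge counts, and it yields the stronger bound $(1-\frac{2}{r+1})n$. We also prove their limit theorem without computing the spectra of blowups, and improve their bound for $K_4$-free graphs without using Sudakov's theorem.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph with $n\ge1$ vertices and $m$ edges. Its signless Laplacian is $Q=D+A$, where $D$ is the diagonal matrix of degrees and $A$ is the adjacency matrix. Let $q=q(G)\geq 0$ be the least eigenvalue of $Q$. By Rayleigh's principle, $q$ is the largest number such that

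$$
q\sum_{v\in V}x_v^2\ \le\ \sum_{uv\in E}(x_u+x_v)^2\qquad\text{for all }x\in\mathbb R^V. \tag{1}
$$

Let $f_r(n)$ be the maximum of $q(G)$ over $K_{r+1}$-free graphs of order $n$, and let $c_r=\sup_n f_r(n)/n$.

### Known results

De Lima, Nikiforov and Oliveira [8] give three general theorems on this extremal problem. They are Theorems 8, 4 and 1 of the arXiv version, respectively.

**Theorem A (clique bound).** *If $r\ge3$ and $G$ is $K_{r+1}$-free, then $q<\bigl(1-\frac{3}{3r-1}\bigr)n$.*

**Theorem B (limit theorem).** *For every $r\ge2$, $\lim_{n\to\infty}f_r(n)/n=c_r$.*

**Theorem C (edge deletion).** *At least $qn/4$ edges must be deleted from $G$ to make it bipartite.*

They conjecture that $c_r=1-2/r$ for $r\ge3$. The lower bound $c_r\ge 1-2/r$ holds because $q(K_r)=r-2$. For $K_4$-free graphs they obtain $q\le4n/9$ from Theorem C and Sudakov's theorem [10] that deleting at most $n^2/9$ edges makes such a graph bipartite. To my knowledge, $4n/9$ for $r=3$ and Theorem A for $r\ge4$ are the best previously stated bounds for general graphs.

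More is known in special cases. For regular graphs, Brandt [3] proved $q\le\bigl(5-\frac4r(\sqrt{r^2-r}+1)\bigr)n$, which in that case is stronger than the bounds on $q/n$ proved here. For triangle-free graphs, Balogh, Clemen, Lidický, Norin and Volec [2] proved $q\le15n/94$, and Cai, Chen and Zhang [4] recently obtained the sharp bound $7n/50$. Both triangle-free proofs are computer-assisted.

### What is new

The main contribution is a simpler proof of Theorem A, in the following stronger form.

**Theorem 1.** *If $r\ge2$ and $G$ is $K_{r+1}$-free, then*

$$
q+\frac{4m}{(r-1)n}\le n,\qquad\text{and consequently}\qquad q\le\Bigl(1-\frac{2}{r+1}\Bigr)n .
$$

Since $\frac2{r+1}>\frac3{3r-1}$ for $r\geq 2$, this implies Theorem A, including its strict inequality. The first inequality is an equality for complete $r$-partite graphs with equal parts. The second gives

$$
1-\frac2r\ \le\ c_r\ \le\ 1-\frac2{r+1}.
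$$

This does not settle the conjecture, but it reduces the gap from about $1/r$ to less than $2/r^2$.

The proof of Theorem A in [8], the only one I know, has two cases and quotes four results. If $G$ is $r$-partite, it uses an eigenvalue bound from [9] and the Turán bound on the number of edges. Otherwise it uses the strict bound of $q$ by the minimum degree from [9], together with the Andrásfai–Erdős–Sós theorem [1].

The proof in Section 2 has no cases and quotes none of these results. It runs the easy $r$-partite estimate on a partition whose parts need not be independent. The partition comes from Erdős's proof of Turán's theorem [6], and the count (2) below is due to Füredi [7]. Both are given in full. The new observation is that this count pays for the edges inside the parts, so no structure theorem is needed.

Section 3 proves Theorem B by a single averaging step and includes the three-line proof of Theorem C. Section 4 is a supplement that improves $4n/9$ to $3n/7$.

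## 2. Proof of Theorem 1

Put $U_1=V$. Given $U_i\neq\varnothing$, choose a vertex $v_i$ of maximum degree in $G[U_i]$, and let $U_{i+1}$ be the set of its neighbours in $U_i$. Once some $U_i$ is empty, let all later ones be empty. The chosen vertices form a clique, so $U_{r+1}=\varnothing$. Thus the sets $V_i=U_i\setminus U_{i+1}$, $1\le i\le r$, partition $V$, with empty parts allowed. Let $a$ be the number of edges inside parts and $b$ the number between parts, so that $m=a+b$.

*First count.* Each vertex of $V_i$ has at most $|U_{i+1}|$ neighbours in $U_i=V_i\cup\dots\cup V_r$. Sum this over all vertices. An edge inside a part is counted twice and every other edge once, so

$$
2a+b\ \le\ \sum_{i=1}^r|V_i|\,|U_{i+1}|\ =\ \frac12\Bigl(n^2-\sum_{i=1}^r|V_i|^2\Bigr)\ \le\ \frac{r-1}{2r}\,n^2. \tag{2}
$$

*Second count.* For each pair $i<j$, apply (1) to the vector that is $1$ on $V_i$, $-1$ on $V_j$ and $0$ elsewhere. Sum over all pairs. Each vertex contributes $q$ to the left side for $r-1$ pairs. An edge inside a part contributes $4$ to the right side for $r-1$ pairs. An edge between two parts contributes $1$ for each of the $2(r-2)$ pairs containing exactly one of those parts, and $0$ otherwise. Hence

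$$
(r-1)qn\ \le\ 4(r-1)a+2(r-2)b. \tag{3}
$$

Adding $4m=4a+4b$ to (3) and using (2), we get

$$
(r-1)qn+4m\ \le\ 2r(2a+b)\ \le\ (r-1)n^2 .
$$

This is the first assertion. Since $2m=\operatorname{tr}Q\ge qn$, it gives $(r+1)q\le(r-1)n$, which is the second. ∎

## 3. Proofs of Theorems B and C

The proof of Theorem B in [8] uses the full signless Laplacian spectrum of a balanced blowup. In the arXiv version, the remaining orders are then reached by adding isolated vertices. That step needs repair, because an isolated vertex forces $q=0$. The following argument needs no spectrum and treats all orders at once.

**Proof of Theorem B.** Fix a $K_{r+1}$-free graph $G$ of order $k$. Let $n\ge k$ and $t=\lfloor n/k\rfloor$. Replace the vertices of $G$ by independent sets of size $t$ or $t+1$, with $n$ vertices in total, and replace each edge by a complete bipartite graph. The resulting graph $H$ is $K_{r+1}$-free.

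Let $x\in\mathbb R^{V(H)}$. Choose one vertex from each of the $k$ sets, uniformly and independently. The chosen vertices induce a copy of $G$. Apply (1) to the restriction of $x$ to this copy and take expectations. Each vertex of $H$ lies in the copy with probability at least $1/(t+1)$, and each edge with probability at most $1/t^2$. Therefore

$$
\frac{q(G)}{t+1}\sum_{v\in V(H)}x_v^2\ \le\ \frac1{t^2}\sum_{uv\in E(H)}(x_u+x_v)^2 .
$$

It follows that $f_r(n)\ge q(H)\ge \frac{t^2}{t+1}\,q(G)$, and so $\liminf_{n\to\infty} f_r(n)/n\ge q(G)/k$. Taking the supremum over $G$ gives $\liminf_{n\to\infty} f_r(n)/n\ge c_r$. By definition, $f_r(n)/n\le c_r$ for all $n$. ∎

For Theorem C, I claim no new idea. The test vector is the one used in [8], and such vectors go back to Desai and Rao [5]. The only change is to omit the analysis of a maximum bipartite subgraph, which is unnecessary.

**Proof of Theorem C.** Let $F\subseteq E$ be such that $G-F$ is bipartite, and let $x\in\{1,-1\}^V$ be a proper $2$-colouring of $G-F$. In (1), an edge outside $F$ contributes $0$ and an edge of $F$ contributes at most $4$. Hence $qn\le4|F|$. ∎

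## 4. Supplement: $K_4$-free graphs

The first inequality of Theorem 1 also removes the need for Sudakov's theorem in the bound $q\le 4n/9$, and it gives a smaller constant.

**Theorem 2.** *If $G$ is $K_4$-free, then $q<3n/7$.*

**Proof.** Put $\nu=n/7$ and suppose that $q\ge3\nu$. By Theorem 1 with $r=2$, the graph $G$ contains a triangle. Choose a triangle $v_1v_2v_3$ with the largest degree sum. Let $S_i$ be the common neighbourhood of its two vertices other than $v_i$. Then $S_i$ contains $v_i$, and it is independent because $G$ is $K_4$-free. By the choice of the triangle, every vertex of $S_i$ has degree at most $d(v_i)$.

No vertex is adjacent to all of $v_1,v_2,v_3$, so inclusion–exclusion gives

$$
\sum_{i=1}^3\bigl(d(v_i)-|S_i|\bigr)=|N(v_1)\cup N(v_2)\cup N(v_3)|\le n .
$$

Hence some $S=S_i$ has size $s\ge d(v_i)-n/3$. Write the average degree in $G$ of the vertices of $S$ as $(3+u)\nu$. This is at most $d(v_i)$, so

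$$
s\ge\bigl(u+\tfrac23\bigr)\nu. \tag{4}
$$

The matrix $M=Q-3\nu I$ is positive semidefinite. Theorem 1 with $r=3$ gives $4m\le2n(n-q)\le56\nu^2$. Writing $\mathbf 1_S$ for the indicator vector of $S$ and $\mathbf 1$ for the all-ones vector, we have

$$
\mathbf 1_S^{\mathsf T}M\mathbf 1_S=su\nu,\qquad
\mathbf 1_S^{\mathsf T}M\mathbf 1=s(3+2u)\nu,\qquad
\mathbf 1^{\mathsf T}M\mathbf 1=4m-21\nu^2\le35\nu^2 .
$$

The first identity shows that $u\ge0$. The Cauchy–Schwarz inequality for $M$ gives $s(3+2u)^2\le35u\nu$, so (4) implies $(u+\frac23)(3+2u)^2\le35u$. But for every $u\ge0$,

$$
\bigl(u+\tfrac23\bigr)(3+2u)^2-35u=4u^3+\tfrac76u^2+\tfrac32(3u-2)^2>0,
$$

a contradiction. ∎
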